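\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\one}{\mathbf 1}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\DMeff}{DM^{\mathrm{eff}}}

\numberwithin{equation}{subsection}

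\begin{document}

\title{Incidence equivalence and the orthogonal filtration in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F^\bullet$ be Pelaez's orthogonal filtration on the Chow groups of a
smooth projective variety $X$ over a field $k$. Pelaez and Reyes identified
$F^2CH^n_{\alg}(X)_{\QQ}$ with the space $CH^n_{\inc}(X)_{\QQ}$ of cycles
incidence equivalent to zero in two cases: for zero-cycles, and when $k$ is a
finite field or its algebraic closure.

We prove this equality over every field and in every codimension, and extend it
to all homologically trivial cycles. With no hypothesis on the cycle, we show
that $F^2CH^n(X)_{\QQ}$ is defined by Griffiths' incidence condition, provided
that the parameter curves are allowed to have a node.

Over an algebraically closed field the last description holds with integral
coefficients. We deduce that $F^2$ of the integral Chow group of zero-cycles is
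the Albanese kernel, and that $F^2CH^n_{\alg}(X)$ has finite index in
$CH^n_{\inc}(X)$. For one-cycles on complex varieties we compute the quotient
and show that it can be nonzero.
\end{abstract}

\maketitle

\section{Introduction} \label{sec.intro}

\subsection{}
Fix a smooth projective variety $X$ of dimension $d$ over a field $k$, and a
cycle class $\alpha\in CH^n(X)$. A family of $(n-1)$-dimensional cycles on $X$,
parametrized by a smooth projective variety $Y$, determines a divisor class on
$Y$: the locus of those members of the family which meet $\alpha$. We say that
$\alpha$ satisfies condition (I) if all these classes vanish. The algebraically
trivial cycles which satisfy (I) form Griffiths' group $CH^n_{\inc}(X)$
\cite{Gri71}. Over $\CC$, Griffiths asked whether this group agrees up to torsion
with the kernel of the Abel--Jacobi map on $CH^n_{\alg}(X)$; see \cite{Pet26} for
a survey.

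Pelaez \cite{Pel17} used Voevodsky's category of motives to define a finite
filtration $F^\bullet$ on the Chow groups, the orthogonal filtration. Its first
step is numerical equivalence. Pelaez and Reyes \cite[3.3.1, 3.3.3]{PR25} studied
the second step and proved that
\begin{equation} \label{eq.PR}
F^2CH^n_{\alg}(X)_{\QQ}=CH^n_{\inc}(X)_{\QQ}
\end{equation}
if $n=d$, or if $k$ is a finite field or its algebraic closure. Over the latter
fields they also described the whole of $F^2CH^n(X)_{\QQ}$, by (I) together with
a second condition which involves higher Chow groups. Their argument for
zero-cycles goes through the transcendental motive of a surface. Their argument
in other codimensions leads to an obstruction with coefficients in $k^\ast$,
which they dispose of when $k^\ast$ is torsion. The subsequent paper \cite{Pel26}
treats the first step of the filtration for maps to an abelian variety. We know
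of no later extension of \eqref{eq.PR}.

Theorem \ref{thm.main} proves \eqref{eq.PR} for every field and every $n$. More
generally, it shows that a homologically trivial cycle lies in
$F^2CH^n(X)_{\QQ}$ if and only if it satisfies (I). Over finite fields and their
algebraic extensions this holds for all cycles, so the second condition of
\cite{PR25} can be dropped.

Theorem \ref{thm.nodal} computes $F^2CH^n(X)_{\QQ}$ on the whole Chow group, over
any field and unconditionally. A cycle lies in $F^2$ if and only if its incidence
class vanishes for every family parametrized by a projective curve with at most
one node. When $k$ is algebraically closed this holds with integral coefficients,
without inverting the characteristic.

Theorems \ref{thm.integral} and \ref{thm.complex} show how much of \eqref{eq.PR}
is true integrally over an algebraically closed field. For zero-cycles,
$F^2CH^d(X)$ is exactly the Albanese kernel. In general, $F^2CH^n_{\alg}(X)$ has
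finite index in $CH^n_{\inc}(X)$. Over $\CC$ the index is controlled by the
difference between coniveau and strong coniveau, and it can be greater than one.

One case is left open. We do not know whether smooth parameter spaces suffice for
a cycle which is numerically but not homologically trivial, over a field which is
not algebraic over a finite field. The standard conjectures predict that there is
no such cycle. Theorem \ref{thm.nodal} applies in any case.

The proof starts, as in \cite[\S5]{PR25}, from the extension by $\mathcal O^\ast$
defined by $\alpha$ and from the homotopy $t$-structure. This extension is closely
related to Bloch's biextension \cite{Blo89}, which M\"uller-Stach \cite{MS95}
compared with the Poincar\'e biextension and applied to incidence equivalence
over $\CC$. We add two steps. First, the divisibility of $\bar k^\ast$ reduces the
splitting of the extension to the triviality of one element of $\bar k^\ast$ for
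each family over a nodal curve. Second, an argument with weights, modelled on
Deligne's \cite[8.2.7]{Del74b}, shows that these elements are roots of unity if
$\alpha$ is homologically trivial.

Section \ref{sec.prelim} contains background, and section \ref{sec.main} states
the theorems and deduces them from the propositions which follow it. Section
\ref{sec.first} carries out the reduction to nodal curves. Section
\ref{sec.further} compares nodal curves with smooth ones, first rationally and
then integrally.

\section{Preliminaries} \label{sec.prelim}

Everything in this section is known.

\subsection{Definitions and notation}
The exponential characteristic of $k$ is $p$, an algebraic closure is $\bar k$,
and $\ell$ denotes a prime different from $p$. We write $Sm_k$ for the category
of smooth quasi-projective $k$-schemes; the restriction to quasi-projective
schemes does not change the category of motives. The coefficient ring $R$ is a
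subring of $\QQ$, which contains $1/p$ if $k$ is not perfect. We put
$A_R=A\otimes R$, and omit the subscript when $R=\ZZ$.

Throughout, $X$ is a connected smooth projective $k$-scheme of dimension $d$, and
\[ 1\leq n\leq d,\qquad c=d-n. \]
A cycle is \emph{homologically trivial} if its class in
$H^{2n}(X_{\bar k},\QQ_\ell(n))$ vanishes, for one fixed prime $\ell$.

\subsection{Voevodsky's motives} \label{ss.motives}
Suppose that $k$ is perfect. Let $DM_k$ be Voevodsky's big triangulated category
of motives with integral coefficients \cite{Voe00}. The effective motives form a
full subcategory $\DMeff_k$ \cite{Voe10}, and its inclusion has a triangulated
right adjoint $f_0$. The heart of the homotopy $t$-structure on $\DMeff_k$
consists of the homotopy invariant Nisnevich sheaves with transfers. We write
$\mathbf h_i$ for the homology sheaves. Set
\[
M=M(X)(1-n)[2-2n],\qquad \GG=\mathcal O^\ast\otimes R\cong\one_R(1)[1]
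\]
(see \cite[4.1]{MVW06}). The group law of $\GG$ is written additively, except
when we speak of roots of unity. By duality \cite[\S6.7]{BV08} and the comparison
with higher Chow groups \cite{Voe02}, we have for $V\in Sm_k$
\begin{equation} \label{eq.homs}
\begin{gathered}
\Hom(M,\GG[1])=CH^n(X)_R,\qquad \Hom(M(V),\GG[1])=\Pic(V)_R,\\
\Hom(M(V)[i],M)=CH^{c+1}(V\times X,i).
\end{gathered}
\end{equation}
For $\alpha\in CH^n(X)_R$ and $\gamma\in CH^{c+1}(V\times X)$, the composite
$\alpha\circ\gamma$ is the incidence class
$\mathrm{pr}_{V\ast}(\gamma\cdot\mathrm{pr}_X^\ast\alpha)$ \cite[2.4.4]{PR25}.

\subsubsection{Continuity} \label{sss.continuity}
Higher Chow groups commute with filtered unions of perfect base fields. By
duality and the five lemma, so do the morphism groups in the triangulated
subcategory generated by the Tate twists of motives of smooth projective
varieties. Thus a finite diagram in this subcategory, together with finitely many
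relations, descends to a member of the union.

\subsection{The orthogonal filtration} \label{ss.orth}
By definition \cite[5.2.1]{Pel17}, a class lies in $F^mCH^n(X)_R$ if the
corresponding map $M(X)(-n)[-2n]\to\one_R$ factors through an object which is
right orthogonal to $\DMeff_k(1-m)$. This filtration is stable under
correspondences \cite[6.1.4]{Pel17}. We put
$F^mCH^n_{\alg}(X)_R=F^mCH^n(X)_R\cap CH^n_{\alg}(X)_R$.

\subsubsection{} \label{sss.criterion}
For $k$ perfect we use the following form of the definition
\cite[5.3.2]{Pel17}: a class $\alpha$ lies in $F^2CH^n(X)_R$ if and only if the
composite
\[ f_0M\longrightarrow M\xrightarrow{\ \alpha\ }\GG[1] \]
is zero. Equivalently, $\alpha\circ\beta=0$ for every map $\beta:E\to M$ with $E$
effective. For $k$ not perfect, membership in $F^2$ can be tested over the perfect
closure \cite[2.5.10]{PR25}.

\subsection{Line bundles and curves}
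The next lemma is a version of Weil's equivalence criteria \cite{Wei54}. It allows
us to avoid both resolution of singularities and the inversion of $p$.

\begin{lem} \label{lem.weil}
Let $k$ be algebraically closed, $Y$ a normal integral projective variety, and
$U\subseteq Y$ a smooth open subset whose complement has codimension at least
two. Let $L\in\Pic(U)_R$ satisfy $g^\ast L=0$ for every morphism $g:C\to U$ from a
smooth projective curve. If $L$ is torsion, or if $U=Y$, then $L=0$.
\end{lem}
\begin{proof}
First let $R=\ZZ$. In this case we prove that $L$ is trivial with neither of the
two extra hypotheses, by induction on $\dim Y$. We may assume $\dim Y\geq2$. Let
$\mathcal L$ be the reflexive extension of $L$ to $Y$. It has depth at least two
at closed points, so $H^1(Y,\mathcal L(-m))=0$ for $m\gg0$ \cite[XII, 1.4]{SGA2}.
A general $Y'\in|\mathcal O_Y(m)|$ is integral and normal \cite{Sei50}, the subset
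$U'=U\cap Y'$ is smooth with complement of codimension at least two, and
$\mathcal L|_{Y'}$ is reflexive \cite[1.1.14]{HL10}. Hence
$H^0(U,L)\to H^0(U',L)$ is onto. By induction $L|_{U'}$ is trivial, so $L$ has a
nonzero section. The same applies to $L^{-1}$. Since $\mathcal O(U)=k$, the
bundle $L$ is trivial.

Now let $R$ be arbitrary. A torsion element of $\Pic(U)_R$ is represented by a
line bundle of finite order, none of whose prime factors is invertible in $R$.
Such a bundle vanishes in $\Pic(C)_R$ only if it vanishes in $\Pic(C)$, so the
first paragraph applies. Finally, if $U=Y$, then $L$ is numerically trivial, and
a multiple of $L$ comes from $\Pic^0(Y)$. For a smooth complete intersection curve
$C\subseteq Y$, the kernel of $\Pic^0(Y)\to\Pic^0(C)$ is finite. So $L$ is torsion,
and hence zero.
\end{proof}

\section{The second step of the filtration} \label{sec.main}

\subsection{Incidence conditions}

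\begin{defi}[Griffiths \cite{Gri71}] \label{def.I}
A class $\alpha\in CH^n(X)_R$ satisfies \emph{condition} (I) if
$\alpha\circ\gamma=0$ in $\Pic(Y)_R$ for every smooth projective $k$-scheme $Y$
and every $\gamma\in CH^{c+1}(Y\times X)$. The algebraically trivial classes which
satisfy (I) form the group $CH^n_{\inc}(X)_R$.
\end{defi}

This is the condition \cite[3.1.1]{PR25}. It holds on $F^2$ by
\ref{sss.criterion}. Taking $Y=\mathbb P^1$ shows that it implies numerical
triviality. For $R=\QQ$ it holds over $k$ if and only if it holds over $\bar k$
\cite[3.2.3, 3.2.4]{PR25}.

\subsubsection{Nodal curves}
Suppose that $k$ is algebraically closed. Let $C$ be a connected smooth projective
curve, let $x\neq y$ be closed points of $C$, and let $C_{xy}$ be the nodal curve
obtained by identifying them. Its motive is effective and sits in a distinguished
triangle
\begin{equation} \label{eq.nodal}
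\one\xrightarrow{\,x-y\,}M(C)\xrightarrow{\ \nu\ }M(C_{xy})
\xrightarrow{\ \delta\ }\one[1],
\end{equation}
which the reader may take as its definition. It gives an exact sequence
\[
CH^{c+1}(X,1)\to\Hom(M(C_{xy}),M)\to CH^{c+1}(C\times X)
\xrightarrow{x^\ast-y^\ast}CH^{c+1}(X).
\]
So a map $M(C_{xy})\to M$ should be viewed as a family of $(n-1)$-cycles over $C$
with a chosen rational equivalence between its fibres at $x$ and $y$. Since
$\GG(C)=\GG(k)$, the triangle also gives
\begin{equation} \label{eq.pic}
0\to\GG(k)\xrightarrow{\ \delta^\ast}\Hom(M(C_{xy}),\GG[1])
\xrightarrow{\ \nu^\ast}\Pic(C)_R\to0,
\end{equation}
where $\delta^\ast u=u[1]\circ\delta$. This is the usual sequence for the Picard
group of a nodal curve.

\begin{defi} \label{def.N}
Let $k$ be any field. A \emph{test curve} is a curve over $\bar k$ of the form $C$
or $C_{xy}$ as above. A class $\alpha\in CH^n(X)_R$ satisfies \emph{condition} (N)
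if $\alpha_{\bar k}\circ\beta=0$ for every test curve $C'$ and every map
$\beta:M(C')\to M_{\bar k}$.
\end{defi}

For the maps $\beta$ which come from $CH^{c+1}(X_{\bar k},1)$, the class
$\alpha_{\bar k}\circ\beta$ is Bloch's pairing with values in
$\bar k^\ast\otimes R$. This is the pairing of \cite[3.2.1]{PR25} with a point as
parameter space.

\subsection{Main results}

\begin{thm} \label{thm.main}
Let $k$ be any field, $1\leq n\leq d$, and $\alpha\in CH^n(X)_{\QQ}$. Assume that
$\alpha$ is homologically trivial, or that $k$ is algebraic over a finite field.
Then $\alpha\in F^2CH^n(X)_{\QQ}$ if and only if $\alpha$ satisfies {\rm(I)}. In
particular, over every field and in every codimension,
\[ F^2CH^n_{\alg}(X)_{\QQ}=CH^n_{\inc}(X)_{\QQ}. \]
\end{thm}
\begin{proof}
We have seen that (I) is necessary. For the converse, by Theorem \ref{thm.nodal}
below it is enough to deduce (N) from (I), and we may assume $k=\bar k$. Let
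$\beta:M(C_{xy})\to M$. By (I) and \eqref{eq.pic} we have
$\alpha\circ\beta=\delta^\ast u$ with $u\in k^\ast\otimes\QQ$. This group is zero
if $k$ is algebraic over a finite field.

Suppose instead that $\alpha$ is homologically trivial, and let $\gamma_0$ be the
family chosen in \ref{sss.gamma0}. After replacing $\alpha$ by a nonzero multiple,
we may assume that it is an integral class, and that $\alpha\circ\gamma_0$ and
$\alpha\circ\beta\circ\nu$ vanish integrally. Then $\alpha\circ\beta=\delta^\ast u$
with $u\in k^\ast$. By Proposition \ref{prop.weights}, $u$ is a root of unity, so
it vanishes in $k^\ast\otimes\QQ$.
\end{proof}

\begin{rmk}
Since (I) implies numerical triviality, (I) defines the whole of
$F^2CH^n(X)_{\QQ}$ whenever numerical and homological equivalence agree on
$CH^n(X)_{\QQ}$. In characteristic zero this is known for $n\in\{1,2,d-1,d\}$,
hence for all $n$ if $d\leq4$, and for abelian varieties \cite{Lie68}.
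\end{rmk}

\begin{thm} \label{thm.nodal}
Assume that $k$ is any field and $R=\QQ$, or that $k$ is algebraically closed and
$R$ is any subring of $\QQ$. Then a class $\alpha\in CH^n(X)_R$ lies in
$F^2CH^n(X)_R$ if and only if it satisfies {\rm(N)}.
\end{thm}
\begin{proof}
By \ref{sss.criterion} we may assume that $k$ is perfect. Let $\alpha\in F^2$. By
\ref{sss.continuity}, a test curve $C'$ and a map $\beta:M(C')\to M_{\bar k}$ are
defined over a finite extension $k'/k$. The base change $DM_k\to DM_{k'}$ has a
left adjoint which preserves effective motives. So $\alpha_{k'}\circ\beta=0$ by
adjunction and \ref{sss.criterion}.

Conversely, assume (N). If $k=\bar k$, then $\alpha\in F^2$ by Proposition
\ref{prop.split} and Lemma \ref{lem.retraction}. If $R=\QQ$, apply Proposition
\ref{prop.split} over $\bar k$, and then Lemmas \ref{lem.descent} and
\ref{lem.retraction}.
\end{proof}

The next statement was proved in \cite[3.3.2]{PR25} when both factors are
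algebraically trivial.

\begin{cor} \label{cor.products}
Let $X$ and $X'$ be smooth projective over any field, and let $\alpha$ and
$\alpha'$ be cycle classes on them with rational coefficients. Assume that both
are homologically trivial, or that $\alpha$ is numerically trivial and $\alpha'$
is algebraically trivial. Then $\alpha\times\alpha'$ lies in $F^2$. If $X=X'$, so
does $\alpha\cdot\alpha'$.
\end{cor}
\begin{proof}
The last assertion follows from the first by restriction to the diagonal. By
Theorem \ref{thm.nodal} we may assume $k=\bar k$. The class $\alpha\times\alpha'$
is homologically trivial, so we only have to check (I). Its incidence class for a
cycle $\gamma$ on $Y\times X\times X'$ is $\Gamma_\ast\alpha'$, where
$\Gamma=\gamma_\ast\alpha$ is a correspondence from $X'$ to $Y$.

In the first case $\Gamma$ is homologically trivial. Choose a finitely generated
field of definition. The $\ell$-adic Abel--Jacobi map commutes with
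correspondences, and on $\Pic^0(Y)$ it is the Kummer map \cite[\S9]{Jan90}. So the
Kummer class of $\Gamma_\ast\alpha'$ vanishes, and $\Gamma_\ast\alpha'=0$ in
$\Pic(Y)_{\QQ}$ by the Mordell--Weil--N\'eron theorem.

In the second case write $\alpha'=\Lambda_\ast b$, with $b$ of degree zero on a
connected smooth projective curve $D$. The divisor class $\Gamma\circ\Lambda$ on
$D\times Y$ is numerically trivial. A multiple of it is therefore a sum of
pull-backs from $D$ and $Y$, and these act as zero on $b$.
\end{proof}

We now take $R=\ZZ$ and $k$ algebraically closed, and put
\[ Q^n(X)=CH^n_{\inc}(X)/F^2CH^n_{\alg}(X). \]

\begin{thm} \label{thm.integral}
Let $k$ be algebraically closed.
\begin{enumerate}
\item The group $Q^n(X)$ is finite, of order prime to $p$.
\item The subgroup $F^2CH^d(X)$ of $CH^d(X)$ is the Albanese kernel $T(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is contained in Proposition \ref{prop.finite}. By the theory of the
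Picard variety, a zero-cycle satisfies (I) if and only if it lies in $T(X)$
\cite[3.1.2]{PR25}. Hence $F^2CH^d(X)\subseteq T(X)$, with quotient $Q^d(X)$. The
group $CH^d_{\alg}(X)$ is divisible, and for $\ell\neq p$ its $\ell$-torsion maps
onto that of the Albanese variety, by Roitman's theorem \cite{Blo79}. So $T(X)$ is
$\ell$-divisible for all $\ell\neq p$, and (1) forces $Q^d(X)=0$.
\end{proof}

For $k=\CC$, let $N^cH^{2c+1}(X,\ZZ)$ be the group of classes which vanish outside
a closed algebraic subset of codimension at least $c$. Let
$\widetilde N^cH^{2c+1}(X,\ZZ)$ be the subgroup generated by the Gysin images of
$H^1(Z,\ZZ)$, for all morphisms $Z\to X$ with $Z$ smooth projective of dimension
$d-c$. These are the classes of coniveau, respectively strong coniveau, at least
$c$ \cite{BO21}. We abbreviate the two groups to $N$ and $\widetilde N$. They have
the same rank \cite[8.2.8]{Del74b}.

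\begin{thm} \label{thm.complex}
Let $k=\CC$. There is an injective homomorphism
\[ Q^n(X)\longrightarrow\Hom\bigl(N/(\widetilde N+N_{\tors}),\QQ/\ZZ\bigr), \]
which is bijective if $n=d-1$. There exists $X$ with $Q^{d-1}(X)\neq0$. Thus
\eqref{eq.PR} is false in general with integral coefficients.
\end{thm}
\begin{proof}
Combine Propositions \ref{prop.characters} and \ref{prop.example}.
\end{proof}

\begin{rmk}
Theorem \ref{thm.integral}(2) fails over $\RR$, because of the invariant of
Colliot-Th\'el\`ene and Sansuc \cite{CS81}. Let $X$ be the Ch\^atelet surface
$v^2+w^2=-(t^2-1)(t^2-4)$, and let $\alpha=a-b$ for real points with $t(a)=3/2$
and $t(b)=-3/2$. The Albanese variety is trivial, so $\alpha\in T(X)$. Let $E$ be
the cone of the transfer $\one\to M(\mathrm{Spec}\,\CC)$. A map
$E\otimes M(V)\to\GG[1]$ is the class of a line bundle on $V_{\CC}$ with a
trivialization of its norm. In particular $\Hom(E,\GG[1])=\RR^\ast/\RR_{>0}$. The
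divisor of $f=(t-1)/(t-2)$ is a norm from $X_{\CC}$, which gives a map
$\beta:E\to M$. The class $\alpha\circ\beta$ is the sign of $f(a)/f(b)$, and this
is negative. So $\alpha\notin F^2CH^2(X)$.
\end{rmk}

\section{First reductions: nodal curves} \label{sec.first}

\subsection{The extension attached to a cycle}
Let $k$ be perfect and $\alpha\in CH^n(X)_R$. Choose a distinguished triangle
\begin{equation} \label{eq.triangle}
\GG\xrightarrow{\ \iota\ }M_\alpha\longrightarrow M
\xrightarrow{\ \alpha\ }\GG[1],
\end{equation}
and define a presheaf with transfers by $P(V)=\Hom(M(V),M_\alpha)$. By
\eqref{eq.homs} there is an exact sequence
\begin{equation} \label{eq.P}
\GG(V)\xrightarrow{\ \iota\ }P(V)\longrightarrow CH^{c+1}(V\times X)
\xrightarrow{\ \alpha\ }\Pic(V)_R.
\end{equation}

\begin{lem} \label{lem.retraction}
If the morphism of presheaves with transfers $\iota:\GG\to P$ has a retraction,
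then $\alpha\in F^2CH^n(X)_R$.
\end{lem}
\begin{proof}
Applying $f_0$ to \eqref{eq.triangle} gives a distinguished triangle
\[ \GG\to f_0M_\alpha\to f_0M\to\GG[1]. \]
For any motive $E$, the sheaf $\mathbf h_i(f_0E)$ is associated with
$V\mapsto\Hom(M(V)[i],E)$. So $\mathbf h_i(f_0M)=0$ for $i<0$ by \eqref{eq.homs}.
The same then holds for $f_0M_\alpha$, and $\mathbf h_0(f_0M_\alpha)$ is the sheaf
associated with $P$. A retraction $P\to\GG$ therefore gives a map
$f_0M_\alpha\to\mathbf h_0(f_0M_\alpha)\to\GG$ which retracts the first arrow of
the triangle. Hence the last arrow is zero, and \ref{sss.criterion} applies.
\end{proof}

\begin{lem} \label{lem.descent}
Let $R=\QQ$. If $\iota$ has a retraction for $\alpha_{\bar k}$, then it has one for
$\alpha$.
\end{lem}
\begin{proof}
Let $\bar P$ be the presheaf on $Sm_{\bar k}$ defined by the base change of
\eqref{eq.triangle}. For $V\in Sm_k$, the $\QQ$-vector space $\GG(V_{\bar k})$ is a
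discrete Galois module with invariants $\GG(V)$. Averaging over orbits is a
projection onto the invariants, and it commutes with finite correspondences
defined over $k$. The composite
$P(V)\to\bar P(V_{\bar k})\to\GG(V_{\bar k})\to\GG(V)$ is the required retraction.
\end{proof}

\subsection{Construction of a retraction}
In this subsection $k$ is algebraically closed and $\alpha$ satisfies (N). For
$e\in P(V)$ and $v\in V(k)$ we write $e(v)\in P(k)$ for the pull-back of $e$ to $v$.

\begin{lem} \label{lem.rho}
There is a homomorphism $\rho:P(k)\to\GG(k)$ with $\rho\circ\iota=\mathrm{id}$ such
that, for every connected smooth projective $Y$ and every $e\in P(Y)$, the function
$y\mapsto\rho(e(y))$ is constant on $Y(k)$.
\end{lem}
\begin{proof}
Let $\Delta\subseteq P(k)$ be the set of all differences $e(x)-e(y)$, for $Y$ and
$e$ as in the statement and $x,y\in Y(k)$. It is a subgroup, as one sees by
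considering $\mathrm{pr}_1^\ast e_1-\mathrm{pr}_2^\ast e_2$ on $Y_1\times Y_2$. Any
two distinct points of $Y$ lie on an irreducible curve. So every element of
$\Delta$ can be written with $Y=C$ a curve and $x\neq y$; for the zero element
take $e=0$.

Suppose that $u\in\GG(k)$ and $\iota(u)=e(x)-e(y)$ with such $C$, $x$, $y$ and $e$.
Then the left square below commutes, and it extends to a morphism of triangles:
\[
\xymatrix{
\one\ar[r]^-{x-y}\ar[d]_-{u}&M(C)\ar[r]^-{\nu}\ar[d]_-{e}&
M(C_{xy})\ar[r]^-{\delta}\ar@{-->}[d]_-{\beta}&\one[1]\ar[d]^-{u[1]}\\
\GG\ar[r]^-{\iota}&M_\alpha\ar[r]&M\ar[r]^-{\alpha}&\GG[1].}
\]
By (N) we get $\delta^\ast u=\alpha\circ\beta=0$, so $u=0$ by \eqref{eq.pic}. Thus
$\GG(k)\to P(k)/\Delta$ is injective. The group $\GG(k)=k^\ast\otimes R$ is
divisible, so this injection splits.
\end{proof}

Below, $C^\circ$ denotes a connected smooth curve and $C$ its smooth
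compactification. We say that an element of $P(C^\circ)$ \emph{extends} if it lies
in the image of $P(C)$.

\begin{lem} \label{lem.constant}
If $f\in\GG(C^\circ)$ and $\iota(f)$ extends, then $f\in\GG(k)$.
\end{lem}
\begin{proof}
Consider the Gysin triangle
\[
M(C^\circ)\to M(C)\to\bigoplus_{C\smallsetminus C^\circ}\one(1)[2]
\xrightarrow{\ \partial\ }M(C^\circ)[1].
\]
Together, $f$ and an extension of $\iota(f)$ can be completed to a morphism from
this triangle to \eqref{eq.triangle}. Its third component $z$ satisfies
$\alpha\circ z=f[1]\circ\partial$. As $\one(1)[2]$ is a direct summand of
$M(\mathbb P^1)$, condition (N) gives $\alpha\circ z=0$. Hence $f$ comes from
$\GG(C)=\GG(k)$.
\end{proof}

\subsubsection{} \label{sss.P0}
Fix $\rho$ as in Lemma \ref{lem.rho}. Let $P^0(V)\subseteq P(V)$ be the subgroup of
those $e$ such that
\begin{enumerate}
\item[(a)] $\rho(e(v))=0$ for all $v\in V(k)$, and
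\item[(b)] $g^\ast e$ extends, for every morphism $g:C^\circ\to V$.
\end{enumerate}
Condition (b) imitates the unramified part of a sheaf, as in \cite[\S7]{KS17}.

These subgroups are stable under finite correspondences. For (a), this holds
because a finite correspondence takes a point to a zero-cycle. For (b), note that
a finite correspondence from $C^\circ$ to $V$ is an integral combination of
composites $g\circ{}^t\pi$, where $\pi:C_1^\circ\to C^\circ$ is a finite morphism
of connected smooth curves and $g:C_1^\circ\to V$. The morphism $\pi$ extends to a
finite morphism $C_1\to C$, under which the preimage of $C^\circ$ is $C_1^\circ$.
So the transfer of an extension of $g^\ast e$ is an extension of
$(g\circ{}^t\pi)^\ast e$.

\begin{prop} \label{prop.split}
Let $k$ be algebraically closed and let $\alpha\in CH^n(X)_R$ satisfy {\rm(N)}. Then
$\GG\oplus P^0\to P$ is an isomorphism of presheaves with transfers. In particular
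$\iota$ has a retraction.
\end{prop}
\begin{proof}
Let $V\in Sm_k$ be connected. Suppose that $f\in\GG(V)$ and $\iota(f)\in P^0(V)$.
Write $f=f_1\otimes\frac1m$ with $f_1\in\mathcal O^\ast(V)$. If $f_1$ were not
constant, its pull-back to some curve $C^\circ$ would have a nonzero divisor on
$C$. This contradicts (b) and Lemma \ref{lem.constant}. So $f\in\GG(k)$, and
$f=\rho(\iota(f))=0$ by (a). This proves injectivity.

For surjectivity let $e\in P(V)$. Choose a normal projective compactification $Y$
of $V$, with smooth locus $U\supseteq V$, and extend the image of $e$ in
$CH^{c+1}(V\times X)$ to a class $\gamma\in CH^{c+1}(U\times X)$. We will lift
$\gamma$ to an element $e'\in P^0(U)$. This suffices, because then
$e-e'|_V\in\iota(\GG(V))$ by \eqref{eq.P}.

\emph{Step 1: $\gamma$ lifts to $P(U)$.}
Choose an alteration $\pi:\widetilde Y\to Y$ with $\widetilde Y$ connected, smooth
and projective \cite[4.1]{dJ96}. Put $\widetilde U=\pi^{-1}(U)$, and extend
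$\pi^\ast\gamma$ to a class $\tilde\gamma$ on $\widetilde Y\times X$. By (N), both
$\alpha\circ\tilde\gamma$ and $\alpha\circ\gamma$ vanish after pull-back to any
smooth projective curve. Lemma \ref{lem.weil} gives $\alpha\circ\tilde\gamma=0$. By
the projection formula, $\alpha\circ\gamma$ is killed by $\deg\pi$, so the same
lemma gives $\alpha\circ\gamma=0$. By \eqref{eq.P} there are lifts $e'\in P(U)$ of
$\gamma$ and $\tilde e\in P(\widetilde Y)$ of $\tilde\gamma$.

\emph{Step 2: condition {\rm(a)}.}
Since $\widetilde U\to U$ is proper and $U$ is normal, the minimal polynomial over
$k(U)$ of a regular function on $\widetilde U$ has coefficients in
$\mathcal O(U)=k$. So $\GG(\widetilde U)=\GG(k)$. By \eqref{eq.P}, after changing
$\tilde e$ by an element of $\iota(\GG(k))$ we have
$\pi^\ast e'=\tilde e|_{\widetilde U}$. By Lemma \ref{lem.rho}, the element
$u=\rho(\tilde e(y))$ does not depend on $y\in\widetilde Y(k)$. Subtract $\iota(u)$
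from both $e'$ and $\tilde e$. As $\pi$ is surjective, $e'$ now satisfies (a).

\emph{Step 3: condition {\rm(b)}.}
Let $g:C^\circ\to U$. Extend the cycle $g^\ast\gamma$ over $C$. By (N) the extension
lifts to some $e_C\in P(C)$, and then
\[ g^\ast e'=e_C|_{C^\circ}+\iota(f)\qquad\text{with }f\in\GG(C^\circ). \]
There is a finite cover $C_1^\circ\to C^\circ$ over which $g$ lifts to
$\widetilde U$, and the lift extends to a morphism $C_1\to\widetilde Y$. Pulling back
$\tilde e$ shows that the pull-back of $g^\ast e'$ to $C_1^\circ$ extends. Hence so
does the pull-back of $\iota(f)$. By Lemma \ref{lem.constant}, $f$ becomes constant
on $C_1^\circ$. Its divisor on $C$ is therefore zero, so $f\in\GG(k)$, and
$g^\ast e'$ extends.
\end{proof}

\section{Further reductions: smooth curves} \label{sec.further}

From now on $k$ is algebraically closed and $R=\ZZ$, so that $\GG=\mathcal O^\ast$.

\subsection{Weights} \label{ss.weights}
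We use the $\ell$-adic realization of geometric motives \cite{Ivo07},
\cite[\S7.2]{CD16}, in covariant form. It gives a homological functor
$E\mapsto H_i(E)$ to finitely generated $\ZZ_\ell$-modules. For objects and maps
defined over a perfect subfield $k_0\subseteq k$, it takes values in modules over
$G=\mathrm{Gal}(\bar k_0/k_0)$. The homology of $\one[1]$ is $\ZZ_\ell$ and that of
$\GG$ is $\ZZ_\ell(1)$, both in degree one. For a smooth projective curve $C$, the
module $H_1(M(C))$ is the Tate module of the Jacobian. Moreover
\[ H_i(M)=H^{2c+2-i}(X,\ZZ_\ell(c+1)), \]
and $H_2(\alpha):H_2(M)\to\ZZ_\ell(1)$ is the pairing with the cycle class of
$\alpha$. It is zero if $\alpha$ is homologically trivial.

Let $a:E\to\GG[1]$ be defined over $k_0$, with $H_2(a)=0$. Then $H_1$ of the fibre
of $a$ is an extension of $\ZZ_\ell[G]$-modules, with class
\[ \ext(a)\in\Ext^1_G(H_1(E),\ZZ_\ell(1)). \]
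This class is compatible with pull-back along maps $E'\to E$ defined over $k_0$. For
$u\in k_0^\ast$, the class $\ext(u[1])$ of the map $u[1]:\one[1]\to\GG[1]$ is, up to
sign, the Kummer class of $u$.

\subsubsection{} \label{sss.gamma0}
Put $H=H_1(M)$. Let $H'\subseteq H$ be the sum of the images of $H_1(\gamma)$, for
all maps $\gamma:M(C)\to M$ with $C$ a smooth projective curve. Since $H$ is
noetherian, $H'$ is the image of $H_1(\gamma_0)$ for a single map
$\gamma_0:M(C_0)\to M$, where $C_0$ may be disconnected. Choose $s=s(\ell)\geq0$ such
that $\ell^s$ kills the torsion of $H/H'$.

\begin{prop} \label{prop.weights}
Let $\alpha\in CH^n(X)$ be homologically trivial, with $\alpha\circ\gamma_0=0$. Let
$\beta:M(C_{xy})\to M$ and $u\in k^\ast$ satisfy $\alpha\circ\beta=\delta^\ast u$.
Then $u^{\ell^s}$ is a root of unity of order prime to $\ell$.
\end{prop}
\begin{proof}
By \ref{sss.continuity}, all the data and both relations descend to the perfect
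closure $k_0$ of a finitely generated subfield $k_1\subseteq k$. We may assume that
$u$, $X$, $C$ and $C_0$ are defined over $k_1$. Spread out the three varieties to
smooth projective families over a normal base of finite type over $\ZZ$, and take an
arithmetic Frobenius element of $G$ at a closed point with residue field $\FF_q$. By
\cite{Del74a}, its eigenvalues on $H$, $H_1(M(C))$ and $H_1(M(C_0))$, tensored with
$\QQ_\ell$, have complex absolute value $q^{1/2}$. It acts on $\ZZ_\ell(1)$ by $q$.
Hence, for every subquotient $K$ of one of these three $G$-modules,
\begin{equation} \label{eq.weights}
\Hom_G(K,\ZZ_\ell(1))=0\qquad\text{and}\qquad K^G\text{ is torsion}.
\end{equation}

The pull-back of $\ext(\alpha)$ to $H_1(M(C_0))$ is $\ext(\alpha\circ\gamma_0)=0$.
Applying \eqref{eq.weights} to the kernel of $H_1(M(C_0))\to H'$, we see that the
restriction of $\ext(\alpha)$ to $H'$ is already zero. So $\ext(\alpha)$ is the
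pull-back of a class $\eta\in\Ext^1_G(H/H',\ZZ_\ell(1))$.

The triangle \eqref{eq.nodal} gives an exact sequence
\[
0\to H_1(M(C))\to H_1(M(C_{xy}))\xrightarrow{\ \delta\ }\ZZ_\ell\to0.
\]
By the definition of $H'$, the map $H_1(M(C_{xy}))\to H/H'$ induced by $\beta$ kills
$H_1(M(C))$. So it equals $b\circ\delta$ for a $G$-map $b:\ZZ_\ell\to H/H'$. By
\eqref{eq.weights}, $b(1)$ is torsion, and thus $\ell^sb=0$. Now
\[
\delta^\ast\ext(u[1])=\ext(\alpha\circ\beta)=\delta^\ast b^\ast\eta .
\]
Pull-back by $\delta$ is injective on $\Ext^1_G(\ZZ_\ell,\ZZ_\ell(1))$, by
\eqref{eq.weights} applied to $H_1(M(C))$. So $\ext(u[1])=b^\ast\eta$ is killed by
$\ell^s$.

It follows that $u^{\ell^s}$ has an $\ell^j$-th root in $k_0$ for every $j$. These
roots are separable over $k_1$, so they lie in $k_1$. The group $k_1^\ast$ is the
product of a finite group and a free abelian group, and the assertion follows.
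\end{proof}

\subsection{Integral coefficients} \label{ss.integral}
Let $D$ be a smooth projective curve, possibly disconnected, and let $J(D)$ be the
group of $k$-points of the product of the Jacobians of its components. A class
$\Lambda\in CH^n(D\times X)$ induces $\Lambda_\ast:J(D)\to CH^n_{\alg}(X)$, and every
algebraically trivial class is in the image of such a map. Let
$K_\Lambda\subseteq J(D)$ be the preimage of $CH^n_{\inc}(X)$.

For $\gamma$ as in Definition \ref{def.I}, the map $J(D)\to\Pic^0(Y)$,
$b\mapsto(\Lambda_\ast b)\circ\gamma$, is induced by a divisor on $D\times Y$. So it is
a homomorphism of abelian varieties. On rational Tate modules it factors through
\begin{equation} \label{eq.Lambda}
\Lambda_\ast:H^1(D,\QQ_\ell(1))\longrightarrow H^{2n-1}(X,\QQ_\ell(n)).
\end{equation}
The group $K_\Lambda$ is the intersection of the kernels of these homomorphisms, and
finitely many of them suffice. Hence $K_\Lambda$ is a closed subgroup whose rational
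Tate module contains the kernel of \eqref{eq.Lambda}.

Fix $\ell$, and fix a pair $(D_0,\Lambda_0)$ for which the image of \eqref{eq.Lambda}
contains the image for every other pair. The second half of the next proof is close
to H.~Saito's construction of the higher Picard variety \cite{Sai79}.

\begin{prop} \label{prop.finite}
Every divisible subgroup of $CH^n_{\inc}(X)$ is contained in $F^2CH^n(X)$. The map
$\Lambda_{0\ast}$ induces a surjection from the group of components of
$K_{\Lambda_0}$ onto $Q^n(X)$. In particular $Q^n(X)$ is finite, and its order is
prime to $p$.
\end{prop}
\begin{proof}
For $\beta:M(C_{xy})\to M$, define a homomorphism $u_\beta:CH^n_{\inc}(X)\to k^\ast$
by $\alpha\circ\beta=\delta^\ast u_\beta(\alpha)$, using \eqref{eq.pic}. By Theorem
\ref{thm.nodal}, $F^2CH^n_{\alg}(X)$ is the intersection of the kernels of the
$u_\beta$. An algebraically trivial cycle is homologically trivial for every prime
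different from $p$. So Proposition \ref{prop.weights} shows that $u_\beta$ takes
values in $\bigoplus_{\ell\neq p}\mu_{\ell^{s(\ell)}}(k)$. This group has no nonzero
divisible subgroup, and its elements have order prime to $p$. The first assertion
follows, and so will the last once $Q^n(X)$ is known to be finite.

Let $\alpha=\Lambda_\ast b$ with $b\in K_\Lambda$. Let $K$ be the identity component
of $K_{\Lambda_0\sqcup\Lambda}\subseteq J(D_0)\times J(D)$. By the choice of
$\Lambda_0$, the projection $K\to J(D)$ is surjective on rational Tate modules, and
hence surjective. Choose $(b_0,b)\in K$. As $K$ is divisible,
$\Lambda_{0\ast}b_0+\alpha\in F^2CH^n_{\alg}(X)$. Thus $b_0\in K_{\Lambda_0}$, and
$K_{\Lambda_0}\to Q^n(X)$ is onto. It kills the identity component, which is
divisible.
\end{proof}

\subsection{Complex varieties}
Let $k=\CC$. We now use the Betti realization \cite{Lec08}, and omit Tate twists. It
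is compatible with cycle classes and sends the motive of a variety to its singular
chain complex. A map $\beta:M(C')\to M$ thus induces a cylinder homomorphism
\[ \beta_\ast:H_1(C',\ZZ)\to H_{2n-1}(X,\ZZ)=H^{2c+1}(X,\ZZ). \]
The first part of the next lemma is due to Voisin \cite[Prop.~1.3]{Voi22}. The second
is a variant of results of Walker \cite{Wal07} and Voisin \cite{Voi22} on families
with singular base.

\begin{lem} \label{lem.cylinder}
The images of the maps $\beta_\ast$ generate $\widetilde N$ when $C'$ runs over the
smooth test curves. They generate $N$ when $C'$ runs over all test curves.
\end{lem}
\begin{proof}
A cycle of codimension $c+1$ on $C\times X$ has dimension $n$. Resolving its
components shows that its cylinder classes lie in $\widetilde N$. Conversely, for $Z$
smooth projective, the Poincar\'e bundle identifies $H_1(\Pic^0(Z),\ZZ)$ with
$H^1(Z,\ZZ)$. Restrict it to a smooth curve whose $H_1$ maps onto that of $\Pic^0(Z)$,
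and push forward along $Z\to X$. This proves the first statement.

Let $\beta:M(C_{xy})\to M$. By duality it is an element of $A(X)$, where for open
$V\subseteq X$ we put
\[ A(V)=\Hom\bigl(M(C_{xy})\otimes M(V),\one(c+1)[2c+2]\bigr). \]
The map $\beta_\ast$ is the slant product with the Betti class of this element. By
\eqref{eq.nodal} there is an exact sequence
\[ CH^{c+1}(V,1)\to A(V)\to CH^{c+1}(C\times V). \]
An element of either outer group is represented by a cycle of codimension $c+1$ on the
product of $V$ with a curve. It therefore vanishes after removing from $V$ a closed
subset of codimension at least $c$. Applying this twice, we find that the image of
$\beta_\ast$ lies in $N$.

Conversely, a class $\sigma\in N$ comes from some $\sigma_Z\in H_{2n-1}(Z,\ZZ)$, with
$Z\subseteq X$ closed of pure dimension $n$. Let $\widetilde Z\to Z$ be a projective
resolution which is an isomorphism outside a closed subset $W\subseteq Z$ of dimension
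at most $n-1$. Let $\widetilde W$ be the preimage of $W$. There is a distinguished
triangle \cite[4.1.3]{Voe00}
\begin{equation} \label{eq.blowup}
M(\widetilde W)\to M(\widetilde Z)\oplus M(W)\to M(Z)
\xrightarrow{\ \partial\ }M(\widetilde W)[1].
\end{equation}
Put $\mathbb L=\one(n-1)[2n-2]$. For dimension reasons and by \cite[4.2.9]{Voe00},
\[
H_{2n-2}(\widetilde W,\ZZ)=CH_{n-1}(\widetilde W)=\Hom(\mathbb L,M(\widetilde W)),
\]
and likewise for $W$. So $z=\partial\sigma_Z$ is a cycle. It maps to zero in
$CH_{n-1}(W)$, and its class on $\widetilde Z$ lies in $\Pic^0(\widetilde Z)$. Choose a
curve $C$, points $x\neq y$, and a divisor class on $C\times\widetilde Z$ whose fibres
at $x$ and $y$ differ by $z$. It defines a map
$\gamma:M(C)\otimes\mathbb L\to M(\widetilde Z)$.

The maps $z$ and $(\gamma,0)$ extend to a morphism from the triangle \eqref{eq.nodal},
tensored with $\mathbb L$, to \eqref{eq.blowup}. Let
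$\beta':M(C_{xy})\otimes\mathbb L\to M(Z)$ be its third component, and choose
$w\in H_1(C_{xy},\ZZ)$ with $\delta(w)=1$. Then $\partial\beta'_\ast w=z$. As
$H_{2n-1}(W,\ZZ)=0$, the class $\sigma_Z-\beta'_\ast w$ comes from
$H_{2n-1}(\widetilde Z,\ZZ)=H^1(\widetilde Z,\ZZ)$. Composing $\beta'$ with
$M(Z)\to M(X)$ gives a map $\beta:M(C_{xy})\to M$ with
$\sigma-\beta_\ast w\in\widetilde N$. With the first statement, this finishes the
proof.
\end{proof}

\begin{prop} \label{prop.characters}
The group $Q^n(X)$ embeds in $\Hom(N/(\widetilde N+N_{\tors}),\QQ/\ZZ)$. The embedding
is onto if no nonzero element of $N_{\QQ}$ is orthogonal to
$N^{n-1}H^{2n-1}(X,\QQ)$. This is the case when $n=d-1$.
\end{prop}
\begin{proof}
Identify $J(D_0)_{\tors}$ with $H^1(D_0,\QQ)/H^1(D_0,\ZZ)$. The intersection pairing
defines
\[
\chi:J(D_0)_{\tors}\to\Hom(N/N_{\tors},\QQ/\ZZ),\qquad
\chi(\theta/m)(\sigma)=\tfrac1m\langle\Lambda_{0\ast}\theta,\sigma\rangle,
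\]
where $\theta\in H^1(D_0,\ZZ)$. Let $b=\theta/m$ and $\alpha=\Lambda_{0\ast}b$. We
claim that, for any test curve $C'$ and any $\beta:M(C')\to M$,
\begin{equation} \label{eq.character}
\alpha\circ\beta=0\iff\chi(b)\circ\beta_\ast=0.
\end{equation}

Let $\GG/m=\ZZ/m(1)[1]$ be the cone of multiplication by $m$ on $\GG$. Motivic and
Betti cohomology with coefficients $\ZZ/m(1)$ agree in degrees at most one on smooth
varieties, by Kummer theory. By \eqref{eq.nodal} and the five lemma we get, for every
test curve,
\[ \Hom(M(C'),\GG/m)=\Hom(H_1(C',\ZZ),\ZZ/m). \]
The Bockstein from this group to $\Hom(M(C'),\GG[1])$ is injective, because
$\Hom(M(C'),\GG)=\CC^\ast$ is divisible. Now $\theta$ defines a map $M(D_0)\to\GG/m$
with Bockstein $b$. Its composite with $\Lambda_0:M\to M(D_0)$ has Bockstein $\alpha$,
and acts on $H^{2c+1}(X,\ZZ)$ by $\pm\langle\Lambda_{0\ast}\theta,-\rangle$ modulo $m$.
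Composing with $\beta$ proves \eqref{eq.character}.

By Theorem \ref{thm.nodal} and Lemma \ref{lem.cylinder}, we conclude that
$\alpha\in F^2$ if and only if $\chi(b)=0$. By Lemma \ref{lem.weil}, condition (I) can
be tested on smooth curves, so $b\in K_{\Lambda_0}$ if and only if $\chi(b)$ kills
$\widetilde N$. Every component of $K_{\Lambda_0}$ contains a torsion point. Hence
Proposition \ref{prop.finite} identifies $Q^n(X)$ with the group of characters in the
image of $\chi$ which kill $\widetilde N$.

By the choice of $\Lambda_0$, the first part of Lemma \ref{lem.cylinder} in degree
$2n-1$, and \cite[8.2.8]{Del74b}, we have
$\Lambda_{0\ast}H^1(D_0,\QQ)=N^{n-1}H^{2n-1}(X,\QQ)$. Under the stated hypothesis
$H^1(D_0,\QQ)\to\Hom(N,\QQ)$ is therefore onto, and so is $\chi$.

Let $n=d-1$. For $d=2$ the hypothesis follows from Poincar\'e duality. For $d\geq3$,
let $h$ be an ample class. The Hodge substructure $N_{\QQ}\subseteq H^3(X,\QQ)$
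contains $h\cdot H^1(X,\QQ)$, so it is the direct sum of this space and a primitive
substructure. By the Hodge--Riemann relations, the form $\int h^{d-3}\sigma\sigma'$ is
nondegenerate on $N_{\QQ}$. Since $h^{d-3}N_{\QQ}\subseteq N^{d-2}H^{2d-3}(X,\QQ)$, the
hypothesis holds.
\end{proof}

\subsection{An example}
It remains to find a variety for which the group in Theorem \ref{thm.complex} is
nonzero. We use an obstruction of Benoist and Ottem \cite[\S3]{BO21} and, as they do,
start from Godeaux--Serre varieties. A bar denotes reduction modulo $2$. The
obstruction is that
\begin{equation} \label{eq.square}
\bar\sigma^2=0\qquad\text{for all }\sigma\in\widetilde N^1H^3(X,\ZZ).
\end{equation}
Indeed, let $\sigma=f_\ast\theta$ with $f:Z\to X$ and $\theta\in H^1(Z,\ZZ)$. The
relative Wu formula gives $Sq(\bar\sigma)=f_\ast(\bar\theta\cdot w(\mathcal N_f))$. The
virtual normal bundle $\mathcal N_f$ is complex, so its odd Stiefel--Whitney classes
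vanish, and $\bar\sigma^2=Sq^3\bar\sigma=0$.

\begin{prop} \label{prop.example}
There is a smooth projective complex variety $X$ such that, for $c=1$, we have
$N\neq\widetilde N+N_{\tors}$.
\end{prop}
\begin{proof}
\emph{Construction.} Choose a smooth projective variety $S$ with a $7$-connected map to
$\RR\mathrm P^\infty\times\CC\mathrm P^\infty$ \cite[6.6]{AH62}, and put $W=S^3$. Up to
degree $6$, the ring $H^\ast(W,\FF_2)$ is a polynomial ring on three classes
$\xi,\eta_1,\eta_2$ of degree one, one from each factor, and three classes of degree
two. We have $H^1(W,\ZZ)=0$, and $H^2(W,\QQ)$ is spanned by divisor classes. The group
$H^3(W,\ZZ)$ is killed by $2$, so it injects into $H^3(W,\FF_2)$.

Let $A$ be an elliptic curve, $t\in A$ a point of order two, and $A'=A/\langle t\rangle$.
Let $g:W\times A\to B$ be the quotient by the free involution which exchanges the last
two factors of $W$ and translates by $t$. Then $B\to A'$ is a fibre bundle with fibre
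$W$, and $H^1(B,\ZZ)=H^1(A',\ZZ)$. Choose $\theta$ in this group such that $\bar\theta$
classifies the cover $A\to A'$. The class $\xi$ extends to $B$, through the projection
$B\to S$ to the first factor. The transfer $\zeta=g_\ast\eta_1\in H^1(B,\FF_2)$
restricts to $\eta_1+\eta_2$ on $W$, and
\[ \bar\theta\zeta=g_\ast(g^\ast\bar\theta\cdot\eta_1)=0. \]

The pair $(\xi,\zeta)$ defines a homomorphism from $\pi_1(B)$ to the diagonal subgroup
$(\ZZ/2)^2\subset SO(3)$, which acts on $S^2=\mathbb P^1(\CC)$. Let $\pi:X\to B$ be the
associated $\mathbb P^1$-bundle. It is a free finite quotient of a smooth projective
variety, so it is smooth and projective. Topologically it is the sphere bundle of an
oriented real bundle of rank three, with
\[ w_2=\xi\zeta+(\xi+\zeta)^2,\qquad w_3=\xi\zeta(\xi+\zeta). \]
Its Euler class is $\varepsilon=\mathrm b(w_2)=\mathrm b(\xi\zeta)$, where $\mathrm b$
is the integral Bockstein, and $\bar\varepsilon=w_3$.

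\emph{The group $\pi_\ast N$ contains $\theta$.}
We have $\theta\varepsilon=\pm\mathrm b(\bar\theta\xi\zeta)=0$. By the Gysin sequence,
$\theta\in\pi_\ast H^3(X,\ZZ)$. By the Leray--Hirsch and K\"unneth formulas,
$H^3(X,\QQ)$ is spanned by products of divisor classes with classes of degree one. So
$N$ has finite index in $H^3(X,\ZZ)$. The quotient $H^3(X,\ZZ)/N$ is torsion free
\cite[Th\'eor\`eme 3.1]{CV12}, and hence $N=H^3(X,\ZZ)$.

\emph{The group $\pi_\ast\widetilde N$ is contained in $2H^1(B,\ZZ)$.}
Let $\sigma\in\widetilde N$, and let $X_0=\pi^{-1}(W)$ be the fibre of $X\to A'$ over
the origin. As $H^1(W,\ZZ)=0$, the Gysin sequence gives $\sigma|_{X_0}=\pi^\ast\tau$
with $\tau\in H^3(W,\ZZ)$. By \eqref{eq.square} and the Gysin sequence modulo $2$, the
class $\bar\tau^2$ is divisible by
\[ w_3|_W=\xi(\eta_1+\eta_2)(\xi+\eta_1+\eta_2). \]
This polynomial is squarefree, so it divides $\bar\tau$. Hence $\tau$ is $0$ or
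$\varepsilon|_W$, and in both cases $\sigma|_{X_0}=0$.

Let $\Sigma\subset A'$ be an embedded circle through the origin, with preimage
$X_\Sigma$ in $X$. Since $\sigma|_{X_0}=0$, the class $\sigma|_{X_\Sigma}$ comes from
an element $\tau'$ of $H^3(X_\Sigma,X_0;\ZZ)=H^2(X_0,\ZZ)$. The period of
$\pi_\ast\sigma\in H^1(A',\ZZ)$ along $\Sigma$ is then
$\pm\pi_\ast\tau'\in H^0(W,\ZZ)=\ZZ$. This integer is even, by the Gysin sequence,
because $\varepsilon|_W$ has order two. Such circles generate $H_1(A',\ZZ)$, so
$\pi_\ast\sigma$ is divisible by $2$.

Finally, $\pi_\ast$ kills $N_{\tors}$, because $H^1(B,\ZZ)$ is torsion free. As
$\theta$ is not divisible by $2$, we conclude that $N\neq\widetilde N+N_{\tors}$.
\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[AH62]{AH62} M.~F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex
manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem[BV08]{BV08} A. Beilinson and V. Vologodsky, \emph{A DG guide to Voevodsky's
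motives}, Geom. Funct. Anal. \textbf{17} (2008), 1709--1787.

\bibitem[BO21]{BO21} O. Benoist and J.~C. Ottem, \emph{Two coniveau filtrations}, Duke
Math. J. \textbf{170} (2021), 2719--2753.

\bibitem[Blo79]{Blo79} S. Bloch, \emph{Torsion algebraic cycles and a theorem of
Roitman}, Compositio Math. \textbf{39} (1979), 107--127.

\bibitem[Blo89]{Blo89} S. Bloch, \emph{Cycles and biextensions}, Algebraic $K$-theory
and algebraic number theory, Contemp. Math. \textbf{83}, 1989, 19--30.

\bibitem[CD16]{CD16} D.-C. Cisinski and F. D\'eglise, \emph{\'Etale motives}, Compos.
Math. \textbf{152} (2016), 556--666.

\bibitem[CS81]{CS81} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{On the Chow
groups of certain rational surfaces: a sequel to a paper of S.~Bloch}, Duke Math. J.
\textbf{48} (1981), 421--447.

\bibitem[CV12]{CV12} J.-L. Colliot-Th\'el\`ene and C. Voisin, \emph{Cohomologie non
ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. \textbf{161} (2012),
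735--801.

\bibitem[dJ96]{dJ96} A.~J. de Jong, \emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Del74a]{Del74a} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math.
IH\'ES \textbf{43} (1974), 273--307.

\bibitem[Del74b]{Del74b} P. Deligne, \emph{Th\'eorie de Hodge. III}, Publ. Math. IH\'ES
\textbf{44} (1974), 5--77.

\bibitem[Gri71]{Gri71} P.~A. Griffiths, \emph{Some transcendental methods in the study
of algebraic cycles}, Several complex variables II, Lecture Notes in Math.
\textbf{185}, 1971, 1--46.

\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ivo07]{Ivo07} F. Ivorra, \emph{R\'ealisation $\ell$-adique des motifs
triangul\'es g\'eom\'etriques. I}, Doc. Math. \textbf{12} (2007), 607--671.

\bibitem[Jan90]{Jan90} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory},
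Lecture Notes in Math. \textbf{1400}, 1990.

\bibitem[KS17]{KS17} B. Kahn and R. Sujatha, \emph{Birational motives, II: Triangulated
birational motives}, Int. Math. Res. Not. (2017), no.~22, 6778--6831.

\bibitem[Lec08]{Lec08} F. Lecomte, \emph{R\'ealisation de Betti des motifs de
Voevodsky}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 1083--1086.

\bibitem[Lie68]{Lie68} D.~I. Lieberman, \emph{Numerical and homological equivalence of
algebraic cycles on Hodge manifolds}, Amer. J. Math. \textbf{90} (1968), 366--374.

\bibitem[MVW06]{MVW06} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on
motivic cohomology}, Clay Math. Monographs \textbf{2}, 2006.

\bibitem[MS95]{MS95} S. M\"uller-Stach, \emph{$\CC^\ast$-extensions of tori, higher
Chow groups and applications to incidence equivalence relations for algebraic cycles},
$K$-Theory \textbf{9} (1995), 395--406.

\bibitem[Pel17]{Pel17} P. Pelaez, \emph{Mixed motives and motivic birational covers},
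J. Pure Appl. Algebra \textbf{221} (2017), 1699--1716.

\bibitem[Pel26]{Pel26} P. Pelaez, \emph{Some remarks on Chow correspondences},
arXiv:2602.06185.

\bibitem[PR25]{PR25} P. Pelaez and A. Reyes, \emph{Incidence equivalence and the
Bloch-Beilinson filtration}, arXiv:2501.19147.

\bibitem[Pet26]{Pet26} C. Peters, \emph{Incidence equivalence, a survey},
arXiv:2607.22233.

\bibitem[Sai79]{Sai79} H. Saito, \emph{Abelian varieties attached to cycles of
intermediate dimension}, Nagoya Math. J. \textbf{75} (1979), 95--119.

\bibitem[Sei50]{Sei50} A. Seidenberg, \emph{The hyperplane sections of normal
varieties}, Trans. Amer. Math. Soc. \textbf{69} (1950), 357--386.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, Documents Math\'ematiques
\textbf{4}, Soc. Math. France, 2005.

\bibitem[Voe00]{Voe00} V. Voevodsky, \emph{Triangulated categories of motives over a
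field}, Cycles, transfers, and motivic homology theories, Ann. of Math. Stud.
\textbf{143}, 2000, 188--238.

\bibitem[Voe02]{Voe02} V. Voevodsky, \emph{Motivic cohomology groups are isomorphic to
higher Chow groups in any characteristic}, Int. Math. Res. Not. (2002), no.~7,
351--355.

\bibitem[Voe10]{Voe10} V. Voevodsky, \emph{Cancellation theorem}, Doc. Math. (2010),
Extra volume: Andrei A. Suslin sixtieth birthday, 671--685.

\bibitem[Voi22]{Voi22} C. Voisin, \emph{On the coniveau of rationally connected
threefolds}, Geom. Topol. \textbf{26} (2022); numbering as in arXiv:2010.05275.

\bibitem[Wal07]{Wal07} M.~E. Walker, \emph{The morphic Abel--Jacobi map}, Compos. Math.
\textbf{143} (2007), 909--944.

\bibitem[Wei54]{Wei54} A. Weil, \emph{Sur les crit\`eres d'\'equivalence en
g\'eom\'etrie alg\'ebrique}, Math. Ann. \textbf{128} (1954), 95--127.

\end{thebibliography}

\end{document}
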